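\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\barD}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\bB}{\mathbb{B}}

\begin{document}

\title{Bounded Holomorphic Maps on Coverings and Subvarieties of Log-General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it Let $X$ be a quasi-projective manifold with Carath\'eodory hyperbolic universal covering. We give a short proof that the quasi-projective (resp.\ projective) subvarieties of $X$ are of log-general type (resp.\ general type). Wong and Yeung stated this theorem for strongly Carath\'eodory hyperbolic coverings. Our proof applies Cauchy's estimates to the branches of one bounded holomorphic map, and then uses the $L^2$-estimate for $\barD$ once, on a compact manifold.}
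\end{abstract}

\section*{Introduction}

Bounded holomorphic functions on a complex manifold $M$ give rise to the infinitesimal Carath\'eodory pseudo-metric $E_M$ and the Carath\'eodory pseudo-distance $d_{C,M}$. One calls $M$ \textit{Carath\'eodory hyperbolic} when $E_M$ is nondegenerate, and \textit{strongly Carath\'eodory hyperbolic} when moreover $d_{C,M}$ is a complete distance (see \S\ref{cara}). Manifolds covered by such an $M$ are Kobayashi hyperbolic. They are therefore test cases for Lang's conjecture \cite{Lang}, which predicts that the subvarieties of a hyperbolic projective variety are all of general type, and for its logarithmic analogue. Our purpose is to give a simple proof of the following.

\begin{theorem}[Main Theorem]\label{main}
Suppose the universal covering of a quasi-projective manifold $X$ is Carath\'eodory hyperbolic. Then every quasi-projective subvariety of $X$, possibly singular and possibly equal to $X$, is of log-general type. Every projective subvariety of $X$ is of general type.
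\end{theorem}

\noindent
This contains the Main Theorem of Wong and Yeung \cite{WY}, where the covering is taken to be strongly Carath\'eodory hyperbolic. We obtain it by applying the next statement to a resolution of the subvariety. Here $\bB^m$ is the unit ball of $\mathbb{C}^m$.

\begin{theorem}\label{crit}
Let $\oZ$ be a compact K\"ahler manifold of dimension $m\geq1$, and let $D\subset\oZ$ be a simple normal crossing divisor, possibly empty. Suppose some connected unramified covering of $Z=\oZ-D$ admits a holomorphic map $F$ to $\bB^m$ whose Jacobian determinant is not identically zero. Then $K_{\oZ}+D$ is big.
\end{theorem}

The method is as follows. View $F$ as a multivalued map on $Z$, and set
\[
\varphi=\sup_G\big(\log|\det G'|^2+|G|^2\big),
\]
where $G$ runs over the branches of $F$ and $G'$ is the Jacobian matrix in local coordinates. The first term makes $\varphi$ the weight of a metric on $K_Z$, and the second supplies positive curvature. All branches are bounded by $1$, so Cauchy's estimates hold for them uniformly. This shows that $\varphi$ is plurisubharmonic, that it is strictly so on some ball (Proposition \ref{weight}), and that it has at most logarithmic growth along $D$ (Lemma \ref{boundary}). Solving $\barD$ on $\oZ$ then gives log-pluricanonical sections whose ratios are local coordinates (Proposition \ref{jets}). Projective and quasi-projective subvarieties, smooth or singular, are all treated at once.

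\bigskip

We now compare this with earlier work. The proof in \cite{WY} constructs a bounded strictly plurisubharmonic function and a bounded exhaustion on the covering. It bounds the injectivity radius of a lifted Poincar\'e type metric and estimates the Bergman kernel against that metric. It uses $L^2$-estimates both on the covering and on the base, and has separate arguments for singular subvarieties.

The shortest earlier route that we know is due to Boucksom and Diverio \cite{BD} in the compact case, and to Cadorel, Diverio and Guenancia \cite{CDG} in general. They use $L^2$-estimates on the covering to show that its Bergman metric is generically nondegenerate, descend the resulting metric on the canonical bundle, and extend it over the boundary. They conclude by Boucksom's bigness criterion \cite{Bou}, which rests on the regularization of currents and holomorphic Morse inequalities. For compact manifolds, it is remarked in \cite{BD} that Gromov's Poincar\'e series \cite{Gro} can replace the last step. The results of \cite{CDG} require only a bounded strictly plurisubharmonic function and also give orbifold refinements. In particular, the validity of Theorem \ref{main} without completeness already follows from them.

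What we offer is a shorter proof. Each of these routes first needs an existence theorem for $L^2$ forms on the covering, and then a second mechanism to produce sections on the base. Here the metric is explicit, so the first stage disappears. The $L^2$-estimate that it used is applied on the base instead, where it makes Boucksom's criterion and Poincar\'e series unnecessary.

Several ideas are borrowed. The weight $\varphi$ is a one-map variant of the Carath\'eodory pseudo-volume form \cite{Eis}. The curvature of that form was used for compact quotients by Kikuta \cite{Kik}, together with \cite{Bou}, and by Ng \cite{Ng}. Our proof of strict positivity is close to the equicontinuity argument in \cite{Ng}. Passing to the covering of a resolution follows \cite{BD}, and extending the metric over the boundary follows the plan of \cite{CDG}. Proposition \ref{jets} is the standard logarithmic pole construction, which \cite{BD} and \cite{WY} carry out on the covering. Finally, a recent preprint of Qin and Tian \cite{QT} obtains general type for subvarieties of all hyperbolic projective varieties, by a much longer argument that also uses \cite{Bou}. We do not use it.

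\tableofcontents

\section{Carath\'eodory hyperbolicity and positivity}

All manifolds are connected. A singular Hermitian metric $h$ on a line bundle has \textit{weight} $\varphi$ in a local holomorphic frame $t$ if $|t|_h^2=e^{-\varphi}$. In local coordinates we write $dz=dz_1\wedge\dots\wedge dz_m$.

\subsection{Carath\'eodory metric and bounded maps}\label{cara}

Let $\Delta$ be the unit disk, with Poincar\'e distance $\ell_P$. For a complex manifold $M$, put
\begin{align*}
E_M(x,v)&=\sup\{|df_x(v)| : f\in\Hol(M,\Delta),\ f(x)=0\},\\
d_{C,M}(p,q)&=\sup\{\ell_P(f(p),f(q)) : f\in\Hol(M,\Delta)\}.
\end{align*}

\begin{definition}[\cite{WY}]
$M$ is Carath\'eodory hyperbolic if $E_M(x,v)>0$ for all $x\in M$ and $0\neq v\in T_xM$. It is strongly Carath\'eodory hyperbolic if in addition $d_{C,M}$ is nondegenerate and complete.
\end{definition}

Hyperbolicity enters only through the following observation.

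\begin{lemma}\label{map}
Let $M$ be Carath\'eodory hyperbolic, and let $Y$ be a complex manifold of dimension $m\geq1$. If a holomorphic map $g:Y\to M$ is immersive at $y$, then there is a holomorphic map $F:Y\to\bB^m$ with $dF_y$ invertible.
\end{lemma}

\begin{proof}
No nonzero vector of $T_yY$ is killed by all the covectors $d(f\circ g)_y$ with $f\in\Hol(M,\Delta)$. Hence these covectors span $T_y^*Y$. Choose $f_1,\dots,f_m$ giving a basis, and take $F=m^{-1/2}(f_1\circ g,\dots,f_m\circ g)$.
\end{proof}

\subsection{A plurisubharmonic weight on the canonical bundle}\label{branches}

Let $Z$ be a complex manifold of dimension $m\geq 1$, let $\pi:Y\to Z$ be a connected unramified covering, and let $F:Y\to\bB^m$ be holomorphic with Jacobian determinant not identically zero.

A \textit{branch} over a simply connected domain $U\subset Z$ is a map $G=F\circ s:U\to\bB^m$, where $s:U\to Y$ is a holomorphic section of $\pi$. Every germ of a branch at a point of $U$ extends to a branch over $U$. In local coordinates $z$, write $G'=(\partial G_i/\partial z_j)$ and define
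\begin{equation}\label{def}
q_G=|\det G'|^2e^{|G|^2},\qquad q=\sup_G q_G,\qquad \varphi=\log q.
\end{equation}

\begin{proposition}\label{weight}
The functions $\varphi$ are plurisubharmonic, and they are the weights in the frames $dz$ of a singular Hermitian metric $h$ on $K_Z$. There are a coordinate ball $B\subset Z$ and $\epsilon>0$ such that, on $B$, the function $\varphi$ is bounded and $\varphi-\epsilon|z|^2$ is plurisubharmonic.
\end{proposition}

\begin{proof}
Let $B\Subset U$ be concentric coordinate balls in $Z$. By Cauchy's estimates, the first and second derivatives of the branches over $U$ are bounded on $B$, independently of the branch. Thus the operator norms satisfy $\|G'\|\leq C$ on $B$ for a single constant $C$, and the $q_G$ are uniformly bounded and uniformly Lipschitz on $B$. So $q$ is finite and continuous.

Since $Y$ is connected, no $\det G'$ vanishes identically, and each $\log q_G=\log|\det G'|^2+|G|^2$ is plurisubharmonic. Their supremum $\varphi$ is upper semicontinuous, hence plurisubharmonic. If $w$ is another coordinate system, then $q_G$ computed in $z$ equals $|\det(\partial w/\partial z)|^2$ times $q_G$ computed in $w$. The same is then true of $q$, so $|dz|_h^2=e^{-\varphi}$ defines a metric on $K_Z$.

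Now center $B$ at a point $x$ with $q(x)>0$, and write $q(x)=5c$. Shrink $B$ so that $|q_G-q_G(x)|\leq c$ on $B$ for all $G$. Then $4c\leq q\leq 6c$ on $B$. A branch with $q_G(x)\leq 2c$ has $q_G\leq 3c$ on $B$, and so can be dropped from the supremum there. Every remaining branch has $q_G\geq c$ on $B$, and hence $|\det G'|^2\geq c/e$. The least singular value of $G'$ is at least $|\det G'|/C^{m-1}$, which gives
\[
|G'\xi|^2\geq\epsilon|\xi|^2\quad\text{on $B$ for all }\xi\in\mathbb{C}^m,\qquad \epsilon=\frac{c}{e\,C^{2m-2}}.
\]
The left side is the Levi form of $|G|^2$. Therefore $\log q_G-\epsilon|z|^2$ is plurisubharmonic on $B$ for every remaining branch, and so is the continuous supremum $\varphi-\epsilon|z|^2$.
\end{proof}

\subsection{$L^2$-theory and local coordinates}

We use the existence theorem of H\"ormander and Andreotti--Vesentini, in the following special case of Demailly's version for singular weights.

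\begin{theorem}[{\cite[Th\'eor\`eme 5.1]{Dem}}]\label{hor}
Let $(W,\omega)$ be a compact K\"ahler manifold of dimension $m$. Let $E\to W$ be a holomorphic line bundle with a singular Hermitian metric whose weights $\psi$ are plurisubharmonic and satisfy $\ddbar\psi\geq\omega$ on an open set $B$. Let $v$ be a smooth $\barD$-closed $E$-valued $(m,1)$-form with compact support in $B$ and $\int_W|v|^2e^{-\psi}dV_\omega<\infty$. Then $v=\barD u$ for an $E$-valued $(m,0)$-form $u$ with $\int_W|u|^2e^{-\psi}dV_\omega<\infty$.
\end{theorem}

\begin{proposition}\label{jets}
Let $(W,\omega)$ be a compact K\"ahler manifold of dimension $m\geq1$, and let $(L,h)$ be a holomorphic line bundle with plurisubharmonic weights. Suppose that on a coordinate ball $B$ centered at $x$, the weight $\varphi$ in some frame $t$ is bounded and $\varphi-\epsilon|z|^2$ is plurisubharmonic for some $\epsilon>0$. Then for large $k$ there are $\sigma_0,\dots,\sigma_m\in H^0(W,K_W+kL)$ such that $\sigma_0(x)\neq0$ and $\sigma_1/\sigma_0,\dots,\sigma_m/\sigma_0$ are local coordinates at $x$.
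\end{proposition}

\begin{proof}
Take $z(x)=0$. After shrinking $B$ we have $\ddbar\varphi\geq\delta\omega$ on $B$ for some $\delta>0$. Choose a cutoff function $\chi$ with compact support in $B$ and equal to $1$ near $x$, and extend $\theta=(m+1)\chi\log|z|^2$ by zero to $W$. This function is plurisubharmonic near $x$ and smooth elsewhere, so $\ddbar\theta\geq-A\omega$ for a constant $A>0$. Fix $k\geq(A+1)/\delta$. The metric $h^ke^{-\theta}$ on $kL$ has plurisubharmonic weights, because $\theta$ has compact support in $B$, and on $B$ its weight $\psi=k\varphi+\theta$ satisfies $\ddbar\psi\geq\omega$.

Put $P_0=1$ and $P_j=z_j$ for $1\leq j\leq m$, and let $\eta_j=\chi P_j\,dz\otimes t^k$. The form $\barD\eta_j$ is supported in a compact subset of $B-\{x\}$, on which $\psi$ is bounded. Theorem \ref{hor} gives $u_j$ with $\barD u_j=\barD\eta_j$ and $\int_W|u_j|^2e^{-\psi}dV_\omega<\infty$. Then $\sigma_j=\eta_j-u_j$ is a holomorphic section of $K_W+kL$.

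Near $x$, the coefficient of $u_j$ is holomorphic and square integrable against $|z|^{-2m-2}$. Its homogeneous Taylor terms are orthogonal on spheres, and a nonzero term of degree $d$ contributes a positive multiple of $\int_0^{r_0} r^{2d-3}dr$. This integral diverges for $d=0,1$, so $u_j=O(|z|^2)$. Hence $\sigma_0(x)\neq0$ and $\sigma_j/\sigma_0=z_j+O(|z|^2)$ for $1\leq j\leq m$.
\end{proof}

\section{Positivity for subvarieties}

A line bundle $L$ on a compact manifold of dimension $m$ is \textit{big} if $\limsup_{n\to\infty} h^0(nL)/n^m>0$. Let $V$ be an irreducible quasi-projective variety with projective closure $\overline V$. By Hironaka's theorem, there is a resolution $\mu:\oZ\to\overline V$ with $\oZ$ projective and $D=\mu^{-1}(\overline V-V)$ a simple normal crossing divisor. The variety $V$ is of \textit{log-general type} if $K_{\oZ}+D$ is big. If $V$ is projective, then $D$ is empty and this is the definition of \textit{general type}. The argument below applies to every choice of $(\oZ,D)$.

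\subsection{Estimate near the boundary}

Let $\oZ$, $D$, $Z$ and $F$ be as in Theorem \ref{crit}, and let $h$ be the metric on $K_Z$ constructed in \S\ref{branches}.

\begin{lemma}\label{boundary}
The metric $h$ extends to a singular Hermitian metric on $K_{\oZ}+D$ with plurisubharmonic weights.
\end{lemma}

\begin{proof}
Each point of $D$ is the center of a chart $\Delta^m$ in which $D=\{z_1\cdots z_r=0\}$. Let $a\in\Delta^m-D$ satisfy $|a_j|<\frac12$ for all $j$. The open polydisk with center $a$ and radii
\[
\rho_j=|a_j|\quad(j\leq r),\qquad \rho_j=\tfrac12\quad(j>r)
\]
lies in $\Delta^m-D$. It is simply connected, so every branch $G$ at $a$ is defined on all of it and maps it to $\bB^m$. By Cauchy's estimates, the $j$-th column of $G'(a)$ has length at most $1/\rho_j$. Hadamard's inequality gives $|a_1\cdots a_r|\,|\det G'(a)|\leq2^m$. By \eqref{def}, we conclude that
\[
\varphi+\log|z_1\cdots z_r|^2\leq 1+m\log4\qquad\text{on }\{\max_j|z_j|<\tfrac12\}-D.
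\]
The left side is the weight of $h$ in the frame $dz/(z_1\cdots z_r)$ of $K_{\oZ}+D$. It is plurisubharmonic off $D$ and bounded above, so it has a unique plurisubharmonic extension across $D$. By uniqueness, the extended weights still obey the transition rules of $K_{\oZ}+D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Proposition \ref{weight} and Lemma \ref{boundary}, the bundle $L=K_{\oZ}+D$ satisfies the hypotheses of Proposition \ref{jets}, with $B\subset Z$. Multiply the resulting sections $\sigma_0,\dots,\sigma_m$ of $K_{\oZ}+kL$ by the canonical section of $\mathcal{O}(D)$. We obtain $m+1$ sections of $(k+1)L$ with the same ratios. Since these ratios are local coordinates at $x$, they satisfy no nonzero polynomial relation. The monomials of degree $n$ in the $m+1$ sections are therefore linearly independent, and
\[
h^0\big(\oZ,n(k+1)L\big)\geq\binom{n+m}{m}\geq\frac{n^m}{m!}\qquad\text{for all }n\geq1.
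\]
Thus $L$ is big.
\end{proof}

\subsection{Quasi-projective manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M\to X$ be the universal covering, and let $V\subset X$ be a quasi-projective or projective subvariety. Working with one component at a time, and ignoring the trivial case of a point, we may take $V$ irreducible of dimension $m\geq1$. Choose $\mu:\oZ\to\overline V$ and $D$ as above, and let $\pi:Y\to Z=\oZ-D$ be the universal covering.

As $Y$ is simply connected, the map $\mu\circ\pi:Y\to V\subset X$ lifts to a holomorphic map $g:Y\to M$. Since $\mu$ is birational, $g$ is immersive at some point. Lemma \ref{map} provides $F:Y\to\bB^m$ with Jacobian determinant not identically zero. By Theorem \ref{crit}, $K_{\oZ}+D$ is big. So $V$ is of log-general type, and it is of general type if it is projective.
\end{proof}

\subsection{Compact K\"ahler manifolds}

The corresponding theorem of \cite{WY} for compact K\"ahler manifolds also follows.

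\begin{corollary}
A compact K\"ahler manifold $X$ with Carath\'eodory hyperbolic universal covering is projective, and each of its closed analytic subvarieties is of general type.
\end{corollary}

\begin{proof}
Apply Lemma \ref{map} to the identity map of the covering, and then Theorem \ref{crit} with $D$ empty. It follows that $K_X$ is big, so $X$ is Moishezon. A K\"ahler Moishezon manifold is projective \cite{Moi}. Its closed analytic subvarieties are projective by Chow's theorem, and Theorem \ref{main} applies to them.
\end{proof}

\end{document}
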